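# Relative $K_1$ of Banach algebras and cyclic homology

Claude

*Autonomous unpublished manuscript*

## Introduction.

**0.1.** Let $A$ be a unital Banach algebra, real or complex, and let $J\subset A$ be any two-sided ideal. We do not assume that $J$ is closed, or complete in some other norm. Denote by $[A,J]$ the space of *finite* sums of commutators $ax-xa$, $a\in A$, $x\in J$.

The pair $(A,J)$ has its algebraic $K$-group $K_1(A,J)$, and the norm of $A$ yields the topological groups $K_i^{\rm top}(J):=\varinjlim\pi_{i-1}GL_n(J)$. The main result, see 2.2, determines the former in terms of the latter: there is a natural exact sequence
$$K_2^{\rm top}(J)\longrightarrow J/[A,J]\xrightarrow{\ \exp\ }K_1(A,J)\longrightarrow K_1^{\rm top}(J)\longrightarrow 0.\tag{0.1.1}$$
For $J=A$ it continues to the left by $K_2(A)$, see 2.3.

This is an analytic counterpart, in degree one, of Goodwillie's identification [G] of relative $K$-theory with relative cyclic homology for nilpotent ideals in $\mathbb Q$-algebras. It comes from a Malcev-type theorem, see 2.1. For a simply connected Banach–Lie group that theorem says that the nilpotent quotients of the underlying *abstract* group are the Campbell–Hausdorff groups of the nilpotent quotients of the *abstract* Lie algebra.

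**0.2.** The sequence settles the problem of the kernel of the determinant. De la Harpe and Skandalis [HS1] defined a determinant $\Delta_n$ on the identity component $GL_n(A)^0$, with values in $A/\overline{[A,A]}$ modulo periods. It kills the commutator subgroup, and the problem, studied since [HS2], is to decide when it kills nothing else (see the introduction of [ST]). We compute the discrepancy for every $A$ and $n$ in 2.4. In particular:

*If $A$ is a separable Banach algebra, or an arbitrary $C^*$-algebra, then $\operatorname{Ker}\Delta_n$ is the commutator subgroup of $GL_n(A)^0$ if and only if $[A,A]$ is closed.*

We also answer the companion question for unitary groups. It follows that for every unital $C^*$-algebra, $K_1(A)$ is naturally the direct sum of its unitary version and the self-adjoint part of $A/[A,A]$. Sarkowicz and Tikuisis [ST] obtained such a decomposition for the Hausdorff quotient of $K_1(A)$, and for $K_1(A)$ itself under regularity hypotheses.

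**0.3.** For commutative $A$ the computation of $K_1(A)$ is in [M] §7. The kernel of the determinant was identified with the commutator subgroup for various classes of $C^*$-algebras in [HS2], [T1], [NR], and for all $C^*$-algebras after taking closures in [T2]. For operator ideals and for stabilized algebras, comparison sequences in all degrees are due to Wodzicki [W] and Cortiñas–Thom [CT]. Determinants attached to continuous traces on Banach ideals are constructed in [HKS].

The closest work is that of Robert [R]. He used the first Kashiwara–Vergne equation to write exponentials of sums of commutators as products of commutators. This gives the arrow $\exp$ of (0.1.1) for $J=A$, and the "if" half of the statement in 0.2. The use of that equation in §4 is his idea, and the identity proved there goes back to [KV] and [Ro].

Three things are added here: the map in the opposite direction, which determines the kernel of $\exp$ and gives the "only if" half; the treatment of arbitrary ideals; and the higher terms of the lower central series. The usual integral formula for the determinant makes no sense in $J/[A,J]$, which need not be Hausdorff. We replace it by the remark that a convergent Lie series in *two* variables is always a *finite* sum of brackets.

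Nothing is claimed about the analogous comparison in higher degrees.

## 1. Lie-theoretic preliminaries

**1.1.** *Notation.* For a group $G$ set $(g,h):=ghg^{-1}h^{-1}$, $G^1:=G$, $G^{j+1}:=(G,G^j)$, and $G^{\rm ab}:=G/G^2$. For a Lie algebra $\mathfrak a$ set $\mathfrak a^1:=\mathfrak a$ and $\mathfrak a^{j+1}:=[\mathfrak a,\mathfrak a^j]$. No closures are taken. Put $\psi(T):=(e^T-1)/T$.

From now on $\mathfrak g$ is a real Banach Lie algebra, normed so that $\|[x,y]\|\le\|x\|\,\|y\|$, and $\mathfrak a\subset\mathfrak g$ is an ideal, not necessarily closed, with the induced norm.

**Lemma.** *Let $f(T)=\sum f_iT^i$ be a real power series whose radius of convergence exceeds $\|a\|$, where $a\in\mathfrak a$. Then $f(\operatorname{ad}a)y\in f_0y+\mathfrak a^{j+1}$ for every $y\in\mathfrak a^j$.*

*Proof.* For some $w\in\mathfrak g$ one has
$$f(\operatorname{ad}a)y=\sum_{i\le j}f_i(\operatorname{ad}a)^iy+(\operatorname{ad}a)^j[a,w],$$
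and $[a,w]\in\mathfrak a$. ∎

**1.2.** *Convergent Lie series.* Let $\mathcal A$ be the Banach algebra of real series $f=\sum f_ww$ with $\|f\|:=\sum|f_w|<\infty$, where $w$ runs over the words in two letters $X,Y$. Let $\mathcal L\subset\mathcal A$ be the closed Lie subalgebra generated by $X$ and $Y$. It consists of those $f\in\mathcal A$ whose homogeneous components are Lie polynomials.

For a nonempty word $w=w_1\cdots w_m$ put $[w]:=[w_1,[w_2,\dots[w_{m-1},w_m]\dots]]$. By the Dynkin–Specht–Wever formula ([Se], Part I, Ch. IV, §8), a Lie polynomial $f$ equals $\sum|w|^{-1}f_w[w]$. So for $x,y\in\mathfrak g$ of norm $\le1$ the substitution $X\mapsto x$, $Y\mapsto y$ extends to a continuous Lie algebra map $\mathcal L\to\mathfrak g$:
$$f(x,y)=\sum|w|^{-1}f_w\,[w](x,y),\qquad\|f(x,y)\|\le\|f\|\max(\|x\|,\|y\|).\tag{1.2.1}$$

**Lemma.** *Suppose $x,y\in\mathfrak a$ have norm $\le1$, and $f\in\mathcal L$ has no terms of degree $\le k$, where $k\ge0$. Then $f(x,y)\in\mathfrak a^{k+1}$.*

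*Proof.* Consider any sum $r=\sum c_w[w](x,y)$ over nonempty words with $\sum|c_w|<\infty$. Sorting the words by their first letter, we get
$$r=c_Xx+c_Yy+[x,r']+[y,r'']\tag{1.2.2}$$
where $r',r''\in\mathfrak g$ are sums of the same kind. Since $\mathfrak a$ is an ideal, $r\in\mathfrak a$.

Now sort the words in (1.2.1) by their first $k$ letters. This writes $f(x,y)$ as a sum of $2^k$ terms $[z_1,[z_2,\dots[z_k,r]\dots]]$, with $z_i\in\{x,y\}$ and $r$ as above. Each of them lies in $\mathfrak a^{k+1}$. ∎

Let $H(X,Y)=\log(e^Xe^Y)$ be the Campbell–Hausdorff series and $H_{\le k}$ its part of degree $\le k$. Since $e^{1/2}-1<1$, one has $H(X/4,Y/4)\in\mathcal L$. So $H(x,y)$ is defined for $x,y\in\mathfrak a$ of norm $\le1/4$, and the lemma gives, for every $k$,
$$H(x,y)\in H_{\le k}(x,y)+\mathfrak a^{k+1}.\tag{1.2.3}$$
Its proof also gives
$$H(x,y)\in x+y+[x,\mathfrak a]+[y,\mathfrak a].\tag{1.2.4}$$

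**1.3.** *The groups.* An *$\mathfrak a$-group* is a connected topological group $G$ with a map $\exp:\mathfrak a\to G$, $x\mapsto e^x$, such that:

(i) $e^{(s+t)x}=e^{sx}e^{tx}$ for $s,t\in\mathbb R$;

(ii) $\exp$ maps some open ball around $0$ homeomorphically onto an open neighborhood of $1$;

(iii) for small $x,y$ one has $e^xe^y=e^{H(x,y)}$ and $e^xe^ye^{-x}=\exp(e^{\operatorname{ad}x}y)$.

The right-hand sides in (iii) make sense by 1.1 and 1.2. Such a $G$ is generated by exponentials and is locally contractible. Its universal cover $\tilde G$ is a central extension of $G$ by $\pi_1(G)$. Lifting the paths $t\mapsto e^{tx}$ makes $\tilde G$ an $\mathfrak a$-group as well.

*Examples.* (a) A connected Banach–Lie group with Lie algebra $\mathfrak g$ is a $\mathfrak g$-group.

(b) For $A$, $J$ as in 0.1 let $GL_n(J):=GL_n(A)\cap(1+M_n(J))$, with the topology induced from $A$. For $x\in M_n(J)$ the element $e^x-1$ lies in $xM_n(A)\subset M_n(J)$, and so does $\log(1+x)$ if $x$ is small. Hence the identity component $GL_n(J)^0$ is an $\mathfrak a$-group for $\mathfrak a=M_n(J)\subset\mathfrak g=M_n(A)$.

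## 2. The main theorem and the kernel of the determinant

**2.1.** *The theorem for groups.* The Lie algebra $\mathfrak a/\mathfrak a^{k+1}$ is nilpotent, so $H_{\le k}$ defines a group law on it. Denote this abstract group by $N_k(\mathfrak a)$. Thus $N_1(\mathfrak a)$ is the additive group $\mathfrak a/[\mathfrak a,\mathfrak a]$.

**Theorem.** *Let $G$ be a simply connected $\mathfrak a$-group. For every $k\ge1$ there is a unique homomorphism $\lambda_k:G\to N_k(\mathfrak a)$ such that $\lambda_k(e^x)=x \bmod\mathfrak a^{k+1}$ for all $x\in\mathfrak a$. It induces an isomorphism*
$$G/G^{k+1}\xrightarrow{\ \sim\ }N_k(\mathfrak a).\tag{2.1.1}$$

The proof occupies §§3–5 and has three steps:

- By (1.2.3), the logarithm taken modulo $\mathfrak a^{k+1}$ is multiplicative near $1$. It extends to $G$ by monodromy, which needs no continuity (§3).
- For small $x,y$, the element $e^{x+y}$ is the product of a conjugate of $e^x$ and a conjugate of $e^y$ (§4).
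- Hence $\exp$ inverts $\lambda_k$ on the successive quotients of the lower central series (§5).

The rest of this section deduces the results of the introduction.

Let $G$ be any $\mathfrak a$-group. Apply the theorem to $\tilde G$, and denote by $\operatorname{per}$ the restriction of $\lambda_1$ to $\pi_1(G)$. Its values are the *periods*. Since $G^{\rm ab}$ is the quotient of $\tilde G^{\rm ab}$ by the image of $\pi_1(G)$, we get:

**Corollary.** *The sequence*
$$\pi_1(G)\xrightarrow{\ \operatorname{per}\ }\mathfrak a/[\mathfrak a,\mathfrak a]\xrightarrow{\ \exp\ }G^{\rm ab}\longrightarrow0\tag{2.1.2}$$
*is exact.* ∎

By the uniqueness of $\lambda_1$, the sequence is functorial for pairs formed by a continuous group homomorphism and a Lie algebra map that commute with $\exp$.

*Remark.* If $\mathfrak a$ is separable, then $\pi_1(G)$ is countable, so the periods contain no nonzero vector space. Thus a separable connected Banach–Lie group is perfect as an abstract group if and only if $\mathfrak g=[\mathfrak g,\mathfrak g]$.

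**2.2.** *Relative $K_1$.* Let $A$, $J$ be as in 0.1. Recall that $K_1(A,J)=GL(J)/E(A,J)$, where $E(A,J)$ is the normal subgroup of $E(A)$ generated by the elementary matrices with off-diagonal entry in $J$. The relative Whitehead lemma ([Ba], Ch. V, §1) states that
$$E(A,J)=(E(A),E(A,J))=(GL(A),GL(J)).\tag{2.2.1}$$

The trace yields an isomorphism
$$\operatorname{tr}:M_n(J)/[M_n(A),M_n(J)]\xrightarrow{\ \sim\ }J/[A,J],\tag{2.2.2}$$
with inverse $x\mapsto xe_{11}$. Indeed, $xe_{ij}=[e_{ii},xe_{ij}]$ for $i\ne j$, and $xe_{ii}-xe_{11}=[e_{i1},xe_{1i}]$. So the period maps of the groups $G_n:=GL_n(J)^0$ combine into a map $\operatorname{per}:K_2^{\rm top}(J)\to J/[A,J]$.

**Theorem.** *The sequence (0.1.1), whose first arrow is $\operatorname{per}$, is well defined and exact.*

*Proof.* The kernel of the surjection $GL(J)\to K_1^{\rm top}(J)$ is $GL(J)^0:=\bigcup G_n$. It is normal in $GL(A)$ and contains the elementary matrices over $J$, so it contains $E(A,J)$. By (2.2.1), one has then $E(A,J)=(GL(A),GL(J)^0)$. Therefore
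$$\operatorname{Ker}\big(K_1(A,J)\to K_1^{\rm top}(J)\big)=\varinjlim\ G_n/(GL_n(A),G_n).$$

The $n$th term is the group of $GL_n(A)$-coinvariants of $G_n^{\rm ab}$. By (2.1.2), $\exp$ identifies it with the quotient of $M_n(J)$ by $[M_n(J),M_n(J)]$, the periods, and the elements
$$gxg^{-1}-x=[g,xg^{-1}],\qquad g\in GL_n(A),\ x\in M_n(J).$$
Every element of $M_n(A)$ is a sum of two invertible ones, so these elements generate $[M_n(A),M_n(J)]$. Now apply (2.2.2) and pass to the limit. ∎

*Remarks.* (i) Let $\tau:J\to M$ be any additive map to an abelian group such that $\tau(ax)=\tau(xa)$ for $a\in A$, $x\in J$. If $\tau$ kills the periods, it integrates to a $GL(A)$-invariant character $GL(J)^0\to M$, $e^x\mapsto\tau(\operatorname{tr}x)$. Every $GL(A)$-invariant character comes from a unique such $\tau$.

(ii) Let $\bar J$ be the closure of $J$. Then $K_i^{\rm top}(J)=K_i^{\rm top}(\bar J)$. Indeed, $GL_n(J)$ is the intersection of the open subset $GL_n(\bar J)$ of $1+M_n(\bar J)$ with a dense affine subspace. So maps from finite polyhedra, and homotopies between them, can be replaced by piecewise linear ones with vertices in $GL_n(J)$.

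For the ideal $\bar J/J$ of $A/J$ the topological terms cancel. Goodwillie's formula in degree one then holds as it stands, although this ideal is in general far from nilpotent:

**Corollary.** *There is a natural isomorphism $K_1(A/J,\bar J/J)\simeq\bar J/(J+[A,\bar J])$.*

*Proof.* Every matrix over $\bar J$ is congruent modulo $J$ to one of small norm, so $GL(\bar J)\to GL(\bar J/J)$ is surjective, with kernel $GL(J)$. The map $E(A,\bar J)\to E(A/J,\bar J/J)$ is surjective too. Hence $K_1(A/J,\bar J/J)$ is the cokernel of $K_1(A,J)\to K_1(A,\bar J)$. By the theorem and Remark (ii), it is also the cokernel of $J/[A,J]\to\bar J/[A,\bar J]$. ∎

**2.3.** From now on $J=A$. We write $HC_0:=A/[A,A]$ and $G_n=GL_n(A)^0$. The group $\tilde G:=\varinjlim\tilde G_n$ is a central extension of $GL(A)^0$ by $K_2^{\rm top}(A)$, and $\tilde G^{\rm ab}=HC_0$ by 2.1.

The elements $\exp(ae_{ij})\in\tilde G$, $i\ne j$, satisfy the Steinberg relations. Indeed, multiplying the variables of a relator by $t\in[0,1]$ gives a path in a discrete group $\pi_1(G_n)$ that starts at $1$. So we have a homomorphism $s:St(A)\to\tilde G$. Its restriction to $K_2(A)$ is the usual map $K_2(A)\to K_2^{\rm top}(A)$, cf. [M] §7.

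**Proposition.** *The sequence $K_2(A)\to K_2^{\rm top}(A)\xrightarrow{\operatorname{per}}HC_0$ is exact.*

*Proof.* Let $S$ be the image of $s$. The image of $K_2(A)$ is $S\cap K_2^{\rm top}(A)$, and the kernel of $\operatorname{per}$ is $(\tilde G,\tilde G)\cap K_2^{\rm top}(A)$. So we need to show that $S=(\tilde G,\tilde G)$.

One has $S\subset(\tilde G,\tilde G)$ since $St(A)$ is perfect. For the converse, let $\iota_1,\iota_2,\iota_3:\tilde G_n\to\tilde G_{3n}$ be the lifts of the diagonal block embeddings. Their images commute, since $\tilde G_n$ is connected. Thus for $g,h\in\tilde G_n$ one has
$$(\iota_1g,\iota_1h)=\big(\iota_1g\cdot\iota_2g^{-1},\ \iota_1h\cdot\iota_3h^{-1}\big).$$
Both entries on the right project to $E(A)$ by the Whitehead lemma. So they lie in $S$ up to central factors, and their commutator lies in $S$. ∎

If $A$ is complex, Bott periodicity identifies $K_0(A)$ with $K_2^{\rm top}(A)$, an idempotent $p$ corresponding to the loop $e^{2\pi itp}$. The period of this loop is $2\pi i\operatorname{tr}p$. We obtain an exact sequence
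$$K_2(A)\to K_0(A)\xrightarrow{\ 2\pi i\operatorname{tr}\ }A/[A,A]\to K_1(A)\to K_1^{\rm top}(A)\to0.\tag{2.3.1}$$
So a class in $K_0(A)$ comes from algebraic $K_2$ exactly when its Hattori–Stallings rank vanishes.

**2.4.** *The kernel of the determinant.* Let $1\le n\le\infty$, where $G_\infty:=GL(A)^0$. Denote by $P_n\subset HC_0$ the group of periods of $G_n$, and set
$$V:=\overline{[A,A]}/[A,A]\subset HC_0.$$
By (2.1.2) and (2.2.2), $\exp$ identifies $HC_0/P_n$ with $G_n^{\rm ab}$.

The determinant of [HS1] is induced by the homomorphism
$$\tilde G_n\to A/\overline{[A,A]},\qquad\gamma\mapsto\int\operatorname{tr}(\gamma'\gamma^{-1})\,dt$$
(we drop the normalizing factor $2\pi i$). This homomorphism sends $e^x$ to $\operatorname{tr}x$, so it equals $\lambda_1$ modulo $V$. Therefore $\Delta_n$ is the composition
$$G_n\to G_n^{\rm ab}=HC_0/P_n\to HC_0/(V+P_n).\tag{2.4.1}$$

If $A$ is a $C^*$-algebra, the involution splits $HC_0=HC_0^+\oplus HC_0^-$ and $V=V^+\oplus V^-$ into self-adjoint and skew-adjoint parts, and $V^-=iV^+$. Let $U_n^0$ be the identity component of the unitary group $U_n(A)$, and put $K_1^u(A):=U_\infty(A)^{\rm ab}$.

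**Theorem.** (i) *For every $A$ and $n$ one has $\operatorname{Ker}\Delta_n/(G_n,G_n)\simeq V/(V\cap P_n)$.*

(ii) *If $A$ is separable, or is a $C^*$-algebra, this group vanishes if and only if $[A,A]$ is closed.*

(iii) *If $A$ is a $C^*$-algebra, then*
$$\operatorname{Ker}(\Delta_n|_{U_n^0})/(U_n^0,U_n^0)\simeq V^-/(V^-\cap P_n).$$
*For separable $A$ this group vanishes if and only if $[A,A]$ is closed.*

(iv) *If $A$ is a $C^*$-algebra, then $(u,h)\mapsto ue^h$ defines isomorphisms*
$$(U_n^0)^{\rm ab}\oplus HC_0^+\xrightarrow{\ \sim\ }G_n^{\rm ab},\qquad K_1^u(A)\oplus HC_0^+\xrightarrow{\ \sim\ }K_1(A).$$

*Proof.* Assertion (i) follows from (2.4.1). If $A$ is separable, then $P_n$ is countable, so it contains the vector space $V$ only if $V=0$. This proves (ii) in that case.

Let $A$ be a $C^*$-algebra. We may assume that $n$ is finite, and then pass to the limit. The Lie algebra $\mathfrak u$ of $U_n^0$ has complexification $M_n(A)$, so the trace identifies $\mathfrak u/[\mathfrak u,\mathfrak u]$ with $HC_0^-$. The embedding $U_n^0\hookrightarrow G_n$ is a homotopy equivalence. By the functoriality of (2.1.2), one has
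$$P_n\subset HC_0^-,\qquad(U_n^0)^{\rm ab}=HC_0^-/P_n.$$
This yields the formula in (iii) and the first isomorphism in (iv). The last assertion of (iii) follows by countability, as above. We also see that $V^+$ embeds into $V/(V\cap P_n)$. Since $V^+=0$ implies $V=0$, this finishes (ii).

Finally, $\operatorname{diag}(u,u^{-1})$ lies in the identity component for every unitary $u$. So the block identity from the proof in 2.3 shows that $U_\infty(A)$ and $U_\infty^0$ have the same commutator subgroup. Thus $K_1^u(A)$ and $K_1(A)$ are extensions of $K_1^{\rm top}(A)$ by $(U_\infty^0)^{\rm ab}$ and $G_\infty^{\rm ab}$ respectively. The second isomorphism in (iv) now follows from the first. ∎

**2.5.** *Example.* The closure of $[A,A]$ cannot be used in (2.3.1), even if one cares only about the image of $K_2$ or the torsion of $K_1$. The Euler class argument below is that of [PP] and [BF].

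Let $L$ be the Hopf line bundle on $\mathbb{CP}^{k^3}$ and $\mathbf 1$ the trivial one. Let $A_k$ be the algebra of continuous endomorphisms of $\mathbf 1^{\oplus k}\oplus L^{\oplus k}$, and let $A$ be the $C^*$-algebra of bounded sequences in $\prod_kA_k$. Let $p,q\in A$ be the projections onto the first copy of $\mathbf 1$ and the first copy of $L$. Set
$$u:=e^{\pi i(p-q)}=1-2p-2q.$$

We first check that $p-q\in\overline{[A,A]}$. In $M_k(\mathbb C)$ one has $e_{11}-k^{-1}=[b^*,b]$ for the contraction $b=\sum_{i<k}(1-i/k)^{1/2}e_{i+1,i}$. So $p-q$ is congruent modulo $[A,A]$ to the sequence $z_k=k^{-1}(1\oplus-1)$, which tends to $0$. Each $z_k$ lies in $[A_k,A_k]$, as one sees from a partition of unity and local isometries $\mathbf 1\simeq L$. The claim follows. Hence all bounded traces kill $[p]-[q]$, and $\Delta_1(u)=0$.

Now take any $m$ elements of $M_r(A)$. At level $k$ their components in $\operatorname{Hom}(\mathbf 1^{\oplus rk},L^{\oplus rk})$ form a section of $L^{\oplus mr^2k^2}$. For $k\ge mr^2$ this bundle has nonzero Euler class, so the section vanishes at some point. The algebra generated by our elements therefore acts on the fiber of $\mathbf 1^{\oplus rk}$ at that point. On this fiber $p-q$ has trace $1$ and $u$ has determinant $-1$.

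So $p-q$ is not a sum of commutators. Including inverses among the chosen elements, we see also that $u$ is not a product of commutators in any $GL_r(A)$. Thus $u$ has order $2$ in $K_1(A)$, and, by (2.3.1), $[p]-[q]$ does not come from $K_2(A)$.

## 3. The discontinuous logarithm

**3.1.** We recall the monodromy principle, in order to make clear that no topology on the target is involved.

**Lemma.** *Let $G$ be a path connected and simply connected topological group, $W$ a neighborhood of $1$, and $N$ an abstract group. Let $\ell:W\cdot W\to N$ be a map such that $\ell(gh)=\ell(g)\ell(h)$ for $g,h\in W$. Then there is a homomorphism $\lambda:G\to N$ with the following property: for every path $\gamma$ with $\gamma(0)=1$ and every fine enough subdivision $0=t_0<\dots<t_m=1$,*
$$\lambda(\gamma(1))=\ell\big(\gamma(t_0)^{-1}\gamma(t_1)\big)\cdots\ell\big(\gamma(t_{m-1})^{-1}\gamma(t_m)\big).\tag{3.1.1}$$

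*Proof.* Call a subdivision fine if $\gamma(s)^{-1}\gamma(t)\in W$ whenever $s,t$ lie in one segment. Inserting a point into a fine subdivision does not change the product in (3.1.1), so the product depends only on $\gamma$.

Given a homotopy with fixed ends, cut its square into cells so small that $g^{-1}h\in W$ for any two values $g,h$ taken on one cell. Pushing an edge path across a cell does not change the product. Since $G$ is simply connected, the product depends only on $\gamma(1)$.

To see that $\lambda$ is multiplicative, join $1$ to $gh$ by a path to $g$ followed by the left $g$-translate of a path to $h$. ∎

**3.2.** Let $G$ be as in the theorem in 2.1. On the neighborhood from 1.3(ii) set
$$\ell(e^x):=x\bmod\mathfrak a^{k+1}\in N_k(\mathfrak a).$$
By 1.3(iii) and (1.2.3), $\ell$ satisfies the condition of the lemma for small enough $W$. Let $\lambda_k$ be the resulting homomorphism.

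For $\gamma(t)=e^{tx}$ and a uniform subdivision, (3.1.1) is the $m$th power of $x/m$ in $N_k(\mathfrak a)$, which is $x$. So $\lambda_k(e^x)=x\bmod\mathfrak a^{k+1}$ for all $x\in\mathfrak a$. This property determines $\lambda_k$, since the exponentials generate $G$.

## 4. The Kashiwara–Vergne flow

The identity we need is obtained by integrating a differential equation. As $\mathfrak a$ is not complete, we integrate it in $\mathcal L$ and then substitute.

**4.1.** In this subsection $x,y$ are small elements of $\mathcal L$, and exponentials are taken in $\mathcal A$. Apply (1.2.2) to the Campbell–Hausdorff series in the Banach Lie algebra $\mathcal L$. We get
$$x+y-H(y,x)=[x,R_1(x,y)]+[y,R_2(x,y)],$$
where $R_1,R_2$ are $\mathcal L$-valued analytic functions near the origin that vanish there.

Set $F:=\psi(-\operatorname{ad}x)^{-1}R_1$ and $\Phi:=\psi(\operatorname{ad}y)^{-1}R_2$. These vanish at the origin as well. So $F_t(x,y):=t^{-1}F(tx,ty)$ and $\Phi_t(x,y):=t^{-1}\Phi(tx,ty)$ are smooth in $(t,x,y)$ for $|t|<2$ and small $x,y$. By construction, for $t\neq0$,
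$$x+y-t^{-1}H(ty,tx)=(1-e^{-t\operatorname{ad}x})F_t+(e^{t\operatorname{ad}y}-1)\Phi_t.\tag{4.1.1}$$
This is the first equation of [KV].

**Lemma.** *For small enough $r>0$ there are small $\xi,\eta\in\mathcal L$ such that*
$$H\big(e^{\operatorname{ad}\xi}rX,\ e^{\operatorname{ad}\eta}rY\big)=rX+rY.\tag{4.1.2}$$

*Proof.* For functions $\xi(t),\eta(t)$ with values in $\mathcal L$ put $x_t:=e^{\operatorname{ad}\xi(t)}rX$ and $y_t:=e^{\operatorname{ad}\eta(t)}rY$. Consider the system
$$\xi'=\psi(\operatorname{ad}\xi)^{-1}F_t(x_t,y_t),\qquad\eta'=\psi(\operatorname{ad}\eta)^{-1}\Phi_t(x_t,y_t),\qquad\xi(0)=\eta(0)=0.$$
For $r=0$ its solution is zero. By continuous dependence on parameters, for small $r$ the solution exists on $[0,1]$ and stays in any prescribed neighborhood of $0$.

For a path $g$ in $\mathcal A^\times$ write $\delta g:=g'g^{-1}$. One has $\delta(gh)=\delta g+\operatorname{Ad}(g)\delta h$ and $\delta(e^z)=\psi(\operatorname{ad}z)z'$. Thus $\delta e^\xi=F_t$ and $\delta e^\eta=\Phi_t$, both evaluated at $(x_t,y_t)$. Set
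$$a:=e^{tx_t}=e^\xi e^{trX}e^{-\xi},\qquad b:=e^{ty_t}=e^\eta e^{trY}e^{-\eta}.$$
Then
$$\delta a=x_t+(1-\operatorname{Ad}a)F_t,\qquad\delta b=y_t+(1-\operatorname{Ad}b)\Phi_t.$$
By (4.1.1), for $t>0$ we get
$$\operatorname{Ad}(a)^{-1}\delta(ab)=x_t+y_t-(1-e^{-t\operatorname{ad}x_t})F_t-(e^{t\operatorname{ad}y_t}-1)\Phi_t=t^{-1}\log(ba).$$

Since $a(ba)a^{-1}=ab$, this says that $z:=\log(ab)=H(tx_t,ty_t)$ satisfies $\psi(\operatorname{ad}z)z'=z/t$. The operator $\psi(\operatorname{ad}z)$ is invertible and fixes $z$, so $z'=z/t$. Hence $z/t$ is constant on $(0,1]$, and its limit at $t=0$ is $rX+rY$. Taking $t=1$ gives (4.1.2). ∎

**4.2.** Let $G$ be any $\mathfrak a$-group.

**Corollary.** *For all small enough $x,y\in\mathfrak a$ there are $g,h\in G$ such that*
$$e^{x+y}=ge^xg^{-1}\cdot he^yh^{-1}.$$

*Proof.* Fix $r,\xi,\eta$ as in the lemma. Suppose $\|x\|,\|y\|\le r$, and substitute $X\mapsto x/r$, $Y\mapsto y/r$ in (4.1.2). The images $u,v$ of $\xi,\eta$ lie in $\mathfrak a$ by the lemma in 1.2, and they tend to $0$ with $x,y$ by (1.2.1). We get
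$$H(e^{\operatorname{ad}u}x,\ e^{\operatorname{ad}v}y)=x+y.$$
By 1.3(iii), for small $x,y$ we can take $g=e^u$ and $h=e^v$. ∎

## 5. Coda

**5.1.** Let $G$ be any $\mathfrak a$-group.

**Proposition.** *For every $j\ge1$ one has $\exp(\mathfrak a^j)\subset G^j$, and $\exp$ induces a surjective homomorphism $\epsilon_j:\mathfrak a^j/\mathfrak a^{j+1}\to G^j/G^{j+1}$.*

*Proof.* (a) The inclusion is trivial for $j=1$. Suppose it holds for $j$, and let $\epsilon:\mathfrak a^j\to G^j/G^{j+1}$ be the resulting map. Its target is an abelian group on which $G$ acts trivially by conjugation. So by 4.2 one has $\epsilon(x+y)=\epsilon(x)+\epsilon(y)$ for small $x,y\in\mathfrak a^j$. Since $\epsilon(x)=m\,\epsilon(x/m)$ for every integer $m\ge1$, the map $\epsilon$ is additive.

Let us show that $\epsilon([a,y])=0$ for $a\in\mathfrak a$, $y\in\mathfrak a^j$. By additivity we may assume that $a$ and $y$ are small. By 1.1, the elements $y':=\psi(\operatorname{ad}a)^{-1}y$ and $e^{\operatorname{ad}a}y'$ lie in $\mathfrak a^j$, and
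$$[a,y]=e^{\operatorname{ad}a}y'-y'.$$
The exponentials of these two elements are conjugate by 1.3(iii), so $\epsilon([a,y])=0$.

Thus $\epsilon$ kills $\mathfrak a^{j+1}$. This defines $\epsilon_j$ and proves the inclusion for $j+1$.

(b) The map $\epsilon_1$ is surjective since the exponentials generate $G$. Suppose that $\epsilon_j$ is surjective. The commutator induces a biadditive pairing
$$G^1/G^2\times G^j/G^{j+1}\to G^{j+1}/G^{j+2}$$
whose values generate the target. So the target is generated by the classes of $(e^a,e^y)$, where $a\in\mathfrak a$ and $y\in\mathfrak a^j$ can be taken as small as we wish.

Set $y_1:=e^{\operatorname{ad}a}y$. It lies in $y+\mathfrak a^{j+1}$ by 1.1. One has $(e^a,e^y)=\exp H(y_1,-y)$, and by (1.2.4)
$$H(y_1,-y)\in y_1-y+[y_1,\mathfrak a]+[y,\mathfrak a]\subset\mathfrak a^{j+1}.$$
Hence $\epsilon_{j+1}$ is surjective. ∎

**5.2.** *Proof of the theorem in 2.1.* The existence and uniqueness of $\lambda_k$ were shown in 3.2. The subgroups $\mathfrak a^j/\mathfrak a^{k+1}$ form a central series of $N_k(\mathfrak a)$, whose successive quotients are the additive groups $\mathfrak a^j/\mathfrak a^{j+1}$. So $\lambda_k$ kills $G^{k+1}$ and induces maps
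$$\operatorname{gr}^j\lambda_k:G^j/G^{j+1}\to\mathfrak a^j/\mathfrak a^{j+1},\qquad j\le k.$$
Since $\lambda_k(e^x)=x$, the composition $(\operatorname{gr}^j\lambda_k)\,\epsilon_j$ is the identity. By 5.1, $\epsilon_j$ is surjective, so both maps are isomorphisms. Therefore (2.1.1) is an isomorphism. ∎
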